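\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\G}{\mathcal G}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Closed formulas for the integral closure of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
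Corso, Huneke and Vasconcelos proved that an unmixed, generically Gorenstein ideal $I$ of a regular ring is integrally closed exactly when $\sqrt I=IL:L^2$, where $L=I:\sqrt I$. We extend this test to ideals of every Cohen--Macaulay type, in every regular ring. The exponent in the test depends on the type alone, and it must grow faster than any polynomial. For affine domains of characteristic zero we also remove the unmixedness and regularity hypotheses: a single colon, built from the minors of an explicit Wronskian matrix, computes the integral closure of an arbitrary ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal of a Noetherian ring $R$. An element $z$ lies in the \emph{integral closure} $\ol I$ of $I$ if $z^c\in I(I,z)^{c-1}$ for some $c\ge1$. By the determinant trick, every finitely generated faithful module $M$ satisfies
\[
IM:_RM\subseteq \ol I .
\]
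Corso, Huneke and Vasconcelos \cite{CHV} asked for modules $M$, read off from $I$, that detect the difference between $I$ and $\ol I$. Their program has two parts:
\begin{itemize}
\item to decide whether $I=\ol I$;
\item to produce $\ol I$ when the answer is negative.
\end{itemize}

Their main theorem \cite[Theorem 3.9]{CHV} settles the first part when $I$ is unmixed and generically Gorenstein and $R$ is regular at the minimal primes of $I$. Such an ideal is integrally closed if and only if
\begin{equation}\label{chv}
\sqrt I=IL:L^2,\qquad L=I:\sqrt I .
\end{equation}
For generic complete intersections in characteristic zero they also have a test in which $M$ is the Jacobian ideal \cite[Theorem 2.4]{CHV}. Both tests fail for the ideal $(x^2,xy^4,y^5)$, which has type two.

Later work on socles has given broad conditions under which $I:\m$, or $I:\m^s$, has reduction number one over $I$; see \cite{CGHPU,Hay} and the references there. These results detect many ideals that are not integrally closed, but they do not characterize those that are. The general algorithms normalize the Rees algebra by iteration \cite{dJ,Va}, or use the Frobenius map \cite{SS}. In a polynomial ring of dimension $d$ over a field of characteristic zero, the adjoint of $I^{d-1}$ is a module $M$ with $IM:M=\ol I$ \cite{Li}, but it is defined through a resolution of singularities. The complexity of deciding whether one given element is integral is studied in \cite{AHPS}.

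In Section 2 we remove the Gorenstein hypothesis from (\ref{chv}), in all characteristics. Put
\[
r(1)=1,\qquad r(t)=8^t\quad(t\ge2).
\]
Suppose that $I$ has no embedded primes, and that at each of its minimal primes $R$ is regular and $I$ has type at most $t$. We prove (Theorem~\ref{global}) that $I$ is integrally closed if and only if
\[
I:K=IK^{r(t)}:K^{r(t)+1}\quad\text{for all ideals $K$ with } I\subseteq K\subseteq L .
\]
For $t=1$ this is (\ref{chv}). The exponent does not depend on the dimension, the number of generators or the multiplicity. Example~\ref{lower} shows that, for infinitely many $t$, no exponent smaller than $2^{\sqrt{2t}-1}-t$ works.

In Section 3 we carry out both parts of the program for \emph{every} nonzero proper ideal of an affine domain of characteristic zero. From $d=\dim R$ general elements $h_1,\dots,h_d$ of $I$ we form a Jacobian derivation $D$, and we let $W$ be the ideal of maximal minors of the matrix $(D^ix^\alpha)$, where $i\le n$ and $|\alpha|\le n$. For an explicit $n$ we prove (Theorem~\ref{formula}) that
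\[
\ol I=R\cap\big((IW+\fa):W\big),\qquad \fa=(h_2-U_2h_1,\dots,h_d-U_dh_1):h_1^\infty ,
\]
where the colons are taken in $R\otimes_kk(U_2,\dots,U_d)$. The formula involves no radical, no Rees algebra and no iteration. Its proof joins two ideas from elsewhere: the compatibility of integral closure with generic specialization, due to Itoh \cite{It} and to Hong and Ulrich \cite{HU}, and Yasuda's theorem that higher Nash blowups desingularize curves \cite{Ya}.

In Section 4 we eliminate the auxiliary variables for unmixed ideals of a polynomial ring. If $J\subseteq I$ is a general complete intersection of the same height, then for explicit $n$ and $N$ (Corollary~\ref{unmixed})
\[
I=\ol I\quad\Longleftrightarrow\quad J^{N+1}:W(J^N:W)\subseteq I .
\]

We do not determine the exact growth of the best exponent $r(t)$. The bounds on $n$ and $N$ are generous, and we make no claim about running times.

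\section{Ideals of arbitrary type}

We write $\lambda$ for length and $\mu$ for the minimal number of generators. Let $I$ be an $\m$-primary ideal of a local ring $(R,\m)$, and let $L=I:\m$. The \emph{type} of $I$ is $t=\lambda(L/I)$. For $x\in\m$ one has $\lambda(R/(I,x))=\lambda((I:x)/I)$, so
\[
I:x=L\quad\Longleftrightarrow\quad\lambda(R/(I,x))=t .
\]
The argument divides according to whether this happens for some $x$.

The first lemma treats the case where it does not. It replaces the dual bases of \cite[Lemma 3.5]{CHV} by a singular pencil of linear maps. The rewriting of products at the end of the proof is that of \cite[Proposition 2.3]{CGHPU}.

\begin{lemma}\label{pencil}
Let $(R,\m,k)$ be a Noetherian local ring with $k$ infinite, let $I$ be $\m$-primary, and let $L=I:\m$. If $I:x\ne L$ for every $x\in\m$, then there is an ideal $K$ with $I\subsetneq K\subseteq L$ and $K^2=IK$.
\end{lemma}

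\begin{proof}
Multiplication by $x\in\m$ gives a $k$-linear map $\theta_x\colon(I:\m^2)/L\to L/I$, which depends linearly on the class of $x$ in $\m/\m^2$. No $\theta_x$ is injective, since its kernel is the socle of the nonzero module $(I:x)/L$. On the other hand, the kernels of all the $\theta_x$ intersect in zero.

Choose $x_1$ so that $\theta_{x_1}$ has the largest possible rank. Choose $y_0\ne0$ in its kernel, and then $x_2$ with $\theta_{x_2}(y_0)\neq0$. As $k$ is infinite, the rank of $\theta_{x_1}-T\theta_{x_2}$ over $k(T)$ equals its rank at $T=0$. Therefore $y_0$ lifts to a kernel vector over $k[T]_{(T)}$. After clearing denominators we get a kernel vector $y_0+y_1T+\dots+y_sT^s$.

Lift the $y_i$ to $R$, and put $y_{s+1}=0$ and $z_i=x_1y_i$. Then
\[
z_0\in I,\qquad z_1\notin I,\qquad z_{s+1}=0,\qquad x_2y_{i-1}\equiv z_i \pmod I\quad(1\le i\le s+1).
\]
Let $K=(I,z_1,\dots,z_s)\subseteq L$. For $1\le i,j\le s$ we have
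\[
z_iz_j\equiv(x_1y_i)(x_2y_{j-1})=(x_2y_i)(x_1y_{j-1})\equiv z_{i+1}z_{j-1}\pmod{IK}.
\]
Repeating this step, we reach a product with a factor $z_0$ or $z_{s+1}$, and such a product lies in $IK$.
\end{proof}

The remaining case needs two more lemmas. For the first, compare \cite[Lemma 4.2]{Ci}. We include a proof valid in every characteristic.

\begin{lemma}\label{parameter}
Let $(S,\n)$ be a regular local ring, $I$ an $\n$-primary ideal, and $g\in I\setminus\n^2$. Then $\ol{I/(g)}=\ol I/(g)$.
\end{lemma}

\begin{proof}
Let $z\in\n\setminus\ol I$. We must show that $z$ is not integral over $I$ modulo $g$. There is a local map from $S$ to a complete discrete valuation ring $V$ with $z\notin IV$. Let $a$ be the length of $V/IV$. Since $z\in\n$, we have $a\ge2$.

By \cite[Theorem 1.1]{AFH}, the map factors as $S\to T\to V$, where $T$ is local, $S\to T$ is flat with regular closed fiber, and $T\to V$ is onto. Then $T$ and $T/gT$ are regular. Choose a regular system of parameters $u_1,\dots,u_m,\pi$ of $T$ with $V=T/(u_1,\dots,u_m)$. The ideal $\fb=(u_1,\dots,u_m,\pi^a)$ contains $I$ and does not contain $z$.

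Write $g=\sum c_iu_i+c\pi^a$. As $g$ is a regular parameter of $T$ and $a\ge2$, some $c_i$, say $c_1$, is a unit. Hence $V'=T/(g,u_2,\dots,u_m)$ is a discrete valuation ring, and $\fb=(g,u_2,\dots,u_m,\pi^a)$. The map $S/(g)\to V'$ sends $I$ into $\pi^aV'$ and $z$ outside it.
\end{proof}

The next lemma is a form of Skoda's theorem. In equal characteristic it is due to Aberbach and Huneke. Our argument in mixed characteristic follows the pattern of the test ideals of \cite{MS,HLS}.

\begin{lemma}\label{skoda}
Let $(R,\m)$ be a complete regular local ring of dimension $d\ge1$ with infinite residue field, and let $I$ be $\m$-primary. There is an ideal $M\supseteq I^d$ with $\ol IM=IM$.
\end{lemma}

\begin{proof}
Let $J=(f_1,\dots,f_d)$ be a minimal reduction of $I$. If $R$ contains a field, let $M$ be the largest ideal with $\ol IM=JM$. By \cite[Theorem 2.7]{AH} we have $\ol{I^d}\subseteq JM$, and we are done.

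Suppose that $R$ has mixed characteristic $(0,p)$. Let $B$ be the $p$-adic completion of the absolute integral closure $R^+$. We use two known facts.
\begin{enumerate}
\item[(a)] If $R\subseteq R'\subseteq R^+$ is module-finite and $\fq\subset R'$ is generated by $d$ elements, then $\ol{\fq^{\,l+d-1}}\subseteq\fq^{\,l}B$ for all $l\ge1$ \cite{RS}.
\item[(b)] There is an $R$-linear map $B\to R$ sending $1$ to $1$. Indeed, $R\to R^+$ is pure by the direct summand theorem \cite{An}. It splits because $R$ is complete, and a splitting extends to $B$.
\end{enumerate}

Fix compatible roots of the $f_i$ in $R^+$, so that $f^\alpha$ is defined for $\alpha\in\mathbb Q_{\ge0}^d$. Applying (a) to $\fq=(f_1^{1/N},\dots,f_d^{1/N})$ gives
\begin{equation}\label{roots}
\ol{J^j}\subseteq\big(f^\beta:\ |\beta|\ge j-\tfrac{d-1}{N}\big)B\qquad(j\ge1,\ N\ge d).
\end{equation}
Let $\fb=(f^\alpha:|\alpha|>d-1)B$. Taking $j=d$ in (\ref{roots}) shows that $I^d\subseteq\fb$. Taking $j=1$, with $N$ large in terms of each generator $f^\alpha$, shows that
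\[
\ol I\,\fb\subseteq(f^\gamma:|\gamma|>d)B\subseteq J\fb .
\]
The last inclusion holds because $|\gamma|>d$ forces some $\gamma_i>1$. Put $M=\sum_\varphi\varphi(\fb)$, where $\varphi$ runs through $\Hom_R(B,R)$. Then $\ol IM\subseteq JM$, and $I^d\subseteq M$ by (b).
\end{proof}

We now bound the number of generators of $M$ by passing to a one-dimensional quotient, as in \cite{Sa}.

\begin{proposition}\label{full}
Let $(R,\m)$ be a complete regular local ring with infinite residue field, and let $I$ be an $\m$-primary ideal of type $t$. Suppose that $I:x=I:\m$ for some $x\in\m$. Then $(I,z)^c=I(I,z)^{c-1}$ for every $z\in\ol I$, with $c=8^t$.
\end{proposition}

\begin{proof}
We may assume $I\neq\m$. The hypothesis says that $\lambda(R/(I,x))=t$, and it depends only on the ring $R/I$. It implies that the embedding dimension $m$ of $R/I$ is at most $t$.

\emph{Reduction to $\dim R\le t+1$.} Let $C\subseteq R$ be a coefficient field or a Cohen ring, and let $S=C[[X_1,\dots,X_m]]$. Map $S$ to $R$ so that $S\to R/I$ is onto, and call the kernel of the latter map $I_S$. Extend to a surjection $S[[Y_1,\dots,Y_b]]\to R$ by sending the $Y_j$ to generators of $I$. The preimage of $I$ is $(I_S,Y)$. It contains the kernel of the surjection, which is generated by part of a regular system of parameters.

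By repeated use of Lemma~\ref{parameter}, a preimage of $z$ is integral over $(I_S,Y)$. Setting $Y=0$, we obtain $z_S\in\ol{I_S}$ whose image in $R$ is congruent to $z$ modulo $I$. The assertion for $I_S$ and $z_S$ therefore implies the assertion for $I$ and $z$. So we may assume that $d=\dim R\le t+1$. We may also assume $d\ge2$, since otherwise $I=\ol I$.

\emph{A bound on a multiplicity.} In a regular local ring of positive dimension with infinite residue field, a proper ideal $\fa$ of finite colength $l$ has multiplicity $e(\fa)\le2^{l-1}$. This is clear for $l=1$. For $l>1$ choose $\fa'\supset\fa$ of colength $l-1$. As $\lambda(\fa'/\fa)=1$, a minimal reduction of $\fa'$ has generators $a_1,a_2,\dots$ with $a_i\in\fa$ for $i\ge2$. Since $a_1^2\in\fa$, we get $e(\fa)\le e(a_1^2,a_2,\dots)=2e(\fa')$, and induction applies.

\emph{Counting generators.} We have $x\notin\m^2$, because $I:\m^2\ne I:\m$. Thus $R/(x)$ is regular, and the image of $I$ in it has colength $t$. Lift a minimal reduction of this image to $Q=(q_1,\dots,q_{d-1})\subseteq I$. Then $e=\lambda(R/(Q,x))\le2^{t-1}$.

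The ring $R/Q^d$ is Cohen--Macaulay of dimension one, and the multiplicity of $x$ on it is $e\binom{2d-2}{d-1}$. Every ideal $E$ of this ring satisfies $\mu(E)\le\lambda(E/xE)\le e\binom{2d-2}{d-1}$. The ideal $M$ of Lemma~\ref{skoda} contains $Q^d$, so
\[
\mu(M)\le\binom{2d-2}{d-2}+e\binom{2d-2}{d-1}\le(2^{t-1}+1)\,4^{d-1}\le8^t .
\]
As $zM\subseteq IM$, the determinant trick gives an equation of integral dependence for $z$ over $I$ of degree $\mu(M)$.
\end{proof}

\begin{theorem}\label{local}
Let $(R,\m)$ be a regular local ring, let $I$ be an $\m$-primary ideal of type $t$, and let $L=I:\m$. If $I\ne\ol I$, then there is an ideal $K$ with
\[
I\subsetneq K\subseteq L\qquad\text{and}\qquad K^{r(t)+1}=IK^{r(t)} .
\]
\end{theorem}

\begin{proof}
Let $k=R/\m$ and $R'=R[X]_{\m R[X]}$. Equalities of ideals of $R$ may be checked in $R'$ or in its completion.

Suppose first that $IR':x=LR'$ for some $x\in\m R'$. If $t=1$, then $\m R'=(I,x)R'$, so $I$ contains all but at most one element of a regular system of parameters. The quotient by these elements is a discrete valuation ring or a field, whence $I=\ol I$, a contradiction. If $t\ge2$, choose $z\notin I$ whose class lies in the socle of $\ol I/I$. By Proposition~\ref{full}, the ideal $K=(I,z)$ has the required properties.

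Otherwise Lemma~\ref{pencil} gives an ideal $K'$ with $IR'\subsetneq K'\subseteq LR'$ and $K'^2=IK'$. It remains to descend to $R$. For $j\geq1$, let $K_j$ be the ideal generated by the image of $K'$ under the endomorphism $X\mapsto X^j$ of $R'$. Then $K_j^2=IK_j$.

The subspace $K'/IR'$ of $(L/I)\otimes_kk(X)$ is spanned by polynomial vectors $v(X)$. By Vandermonde's determinant, the vectors $v(X^j)$ span the same $k(X)$-space as the coefficients of $v$. Hence $\sum_jK_j=KR'$ for an ideal $K$ of $R$ with $I\subsetneq K\subseteq L$. Since $\lambda(K/I)\le t$, at most $t$ of the $K_j$ already sum to $KR'$. Any product of $t+1$ of these contains a square, so $K^{t+1}=IK^t$. Finally, $t\le r(t)$.
\end{proof}

\begin{theorem}\label{global}
Let $I$ be a proper ideal without embedded primes in a Noetherian ring $R$. Suppose that, for every minimal prime $\p$ of $I$, the ring $R_\p$ is regular and $I_\p$ has type at most $t$. Put $L=I:\sqrt I$ and $r=r(t)$. Then $I$ is integrally closed if and only if
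\begin{equation}\label{test}
I:K=IK^r:K^{r+1}
\end{equation}
for every ideal $K$ with $I\subseteq K\subseteq L$. If $t=1$ it is enough to take $K=L$, and then $(\ref{test})$ reads $\sqrt I=IL:L^2$.
\end{theorem}

\begin{proof}
The module $K/I$ is killed by $\sqrt I$, and its associated primes are minimal primes of $I$. Hence $I:K$ is the intersection of those minimal primes $\p$ of $I$ with $K_\p\ne I_\p$. Clearly $I:K\subseteq IK^r:K^{r+1}$. So (\ref{test}) holds if and only if $K_\p^{r+1}\ne I_\p K_\p^r$ for each of these primes.

This condition holds if $I=\ol I$. If $I\ne\ol I$, an associated prime $\p$ of $\ol I/I$ is a minimal prime of $I$. Apply Theorem~\ref{local} to $I_\p$, and let $K$ be the preimage in $L$ of the ideal it provides. Then (\ref{test}) fails for $K$.

If $t=1$, each $K_\p$ is $I_\p$ or $L_\p$, so the condition for $L$ implies it for every $K$. Moreover $I:L=\sqrt I$.
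\end{proof}

Regularity is needed here even for $t=1$ \cite[Example 3.10]{CHV}. The next example shows that the exponent must grow quickly, and that embedded primes must be excluded.

\begin{example}\label{lower}
Let $R=\mathbb C[x_1,\dots,x_d]$ with $d\ge4$, let $\m=(x_1,\dots,x_d)$, and put $t=\binom d2$. General quadrics $q_1,\dots,q_{d-1}$ meet in a reduced set $\Gamma\subset\mathbb P^{d-1}$ of $2^{d-1}$ points. Apply the general position theorem \cite[Chapter III, \S1]{ACGH} to the curve $q_1=\dots=q_{d-2}=0$, embedded by quadrics. It shows that any $t+1$ points of $\Gamma$ impose independent conditions on quadrics.

Fix $Z\subset\Gamma$ with $t-1$ points. The quadrics through $Z$ have a basis $q_1,\dots,q_{d-1},A,B$. A nonzero linear combination of $A$ and $B$ vanishes on at most one point of $\Gamma\setminus Z$. We may thus assume that $B$ has no zero on $\Gamma\setminus Z$, and then $A/B$ takes $2^{d-1}-t+1$ distinct values there. Set
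\[
H=(q_1,\dots,q_{d-1},B),\qquad I=H+\m^3 .
\]
The socle of $R/I$ is its component of degree two, since the quadrics in $I$ have no common factor. So $I$ has type $t$.

The ideal $H$ defines the reduced scheme $Z$. Hence $A\m^a\subseteq H$ for large $a$, and comparing degrees gives $A\m^a\subseteq H\m^a$. Thus $A\in\ol H$. Conversely, $\ol I\subseteq\m^2$, and every quadric in $\ol I$ vanishes on $Z$. Therefore $\ol I=(I,A)$, and $K=\ol I$ is the only possible choice in Theorem~\ref{local}.

If $K^{r+1}=IK^r$, the component of degree $2r+2$ gives a homogeneous relation, monic in $A$, among $A$, $B$ and the $q_i$. On $\Gamma\setminus Z$ it becomes a polynomial equation of degree $r+1$ for $A/B$. Consequently
\[
r\ge2^{d-1}-t>2^{\sqrt{2t}-1}-t .
\]

Now let $I_Z$ be the ideal of $Z$, and let $I'=H+(I_Z)_{\ge3}$. No linear form $\ell$ vanishes on $Z$; otherwise two independent combinations of the $q_i$ would be multiples of $\ell$. Thus $\ol{I'}=I_Z=(I',A)$, and $I_Z/I'$ has length one. The socle of $R/I'$ is one-dimensional at every associated prime, including the embedded prime $\m$. Yet the same argument gives $r\ge2^{d-1}-t$, which is unbounded.
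\end{example}

\begin{remark}
The logarithm of the best exponent in Theorem~\ref{local} therefore grows at least like $\sqrt t$ and at most like $t$. We do not know its true order.
\end{remark}

\section{Wronskian ideals}

The test of Theorem~\ref{global} ranges over a family of ideals $K$. In characteristic zero a single module suffices, and it yields all of $\ol I$.

In this section $k$ is a field of characteristic zero, $R=k[x_1,\dots,x_m]$ is an affine domain of dimension $d$, and $I$ is a nonzero proper ideal. We write $\deg R$ for the degree of the projective closure of $\Spec R\subseteq\mathbb A^m$. A bar over a domain denotes its normalization.

Let $\G=R[I\tau^{-1},\tau]$ be the extended Rees algebra, with $\deg\tau=-1$, so that $\G/\tau\G=\gr_I(R)$. We call $h_1,\dots,h_d\in I$ \emph{admissible} if the elements $T_i=h_i/\tau$ are algebraically independent over $k$ modulo each minimal prime of $\tau\G$. In that case the ratios $h_i/h_1$, $i\geq2$, are algebraically independent. Inside the fraction field of $R$ we then put
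\[
F=k(h_2/h_1,\dots,h_d/h_1),\qquad O=F[x_1,\dots,x_m].
\]
Thus $O$ is a one-dimensional affine $F$-domain containing $R$. We let $\Sigma$ be the set of nonzero forms in $k[T_1,\dots,T_d]$.

The first lemma reduces the problem to the curve $\Spec O$. It is a variant of the specialization theorems of \cite{It,HU}.

\begin{lemma}\label{curve}
\begin{enumerate}
\item[(a)] If $I=(f_1,\dots,f_q)$, then $d$ general $k$-linear combinations of the elements $f_a$ and $x_bf_a$ are admissible.
\item[(b)] If $h_1,\dots,h_d$ are admissible, then $\ol I=I\ol O\cap R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P$ be a minimal prime of $\tau\G$. The domain $\G/P$ has dimension $d>\dim R/I$, so some $f_a/\tau$ is nonzero in it. Hence the images of the elements $f_a/\tau$ and $x_bf_a/\tau$ generate its fraction field. By Noether normalization, $d$ general linear combinations of these images are algebraically independent. There are only finitely many $P$.

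(b) Ideals of the Dedekind domain $\ol O$ are integrally closed, so $\ol I\subseteq I\ol O$. For the converse, note that the associated primes of $\tau\ol\G$ have height one. They contract to minimal primes of $\tau\G$, because $\G\subseteq\ol\G$ is a finite extension of affine domains. So the elements of $\Sigma$ are regular modulo $\tau\ol\G$.

Let $z\in I\ol O\cap R$. Since $O\subseteq\Sigma^{-1}\G$, the element $z/\tau$ is integral over $\Sigma^{-1}\G$. Hence $\sigma z\in\tau\ol\G$ for some $\sigma\in\Sigma$. It follows that $z/\tau\in\ol\G$, that is, $z\in\ol I$.
\end{proof}

For a derivation $D$ write $\Wr(b_0,\dots,b_n)=\det(D^ib_j)_{0\le i,j\le n}$. If $Db\ne0$, then
\begin{equation}\label{powers}
\Wr(1,b,\dots,b^n)=\Big(\prod_{i=0}^ni!\Big)(Db)^{\binom{n+1}2}\neq0 .
\end{equation}
On a curve, the blowup of the ideal of all these Wronskians is the $n$-th Nash blowup, which is smooth for large $n$ by Yasuda's theorem \cite{Ya}. We need a sharper fact: the ideal itself is an ideal of the normalization.

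\begin{lemma}\label{wronskian}
Let $F$ be a field of characteristic zero, and let $O$ be the coordinate ring of an integral affine curve of degree $\rho$ over $F$. Let $D$ be a nonzero $F$-derivation of $O$, and let $M$ be the ideal generated by all $\Wr(b_0,\dots,b_n)$ with $b_j\in O$. If $n\ge\rho(\rho-1)$, then $\ol OM=M$.
\end{lemma}

\begin{proof}
The formation of $M$ and of $\ol O$ commutes with extension of $F$. So we may take $F$ algebraically closed, at the price that $O$ is only reduced of pure dimension one. The derivation is nonzero on every component, and $M$ contains a regular element by (\ref{powers}). Let $v$ range over the normalized valuations given by the maximal ideals of $\ol O$. Let $\fc=O:\ol O$ be the conductor, and put $c_v=v(\fc)$ and $\sigma_v=v(M)$.

We first check that $c_v\le n$. For general linear forms $x,y$, the ring $O$ is finite and birational over $F[x,y]$, the coordinate ring of a plane curve $P(x,y)=0$ of degree at most $\rho$, monic in $y$. The element $\partial P/\partial y$ is regular and lies in $\fc$. B\'ezout's theorem gives $c_v\le\rho(\rho-1)$.

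We have $\fc M\subseteq M$, and $\fc M$ is an ideal of $\ol O$. So it suffices to show that $M$ maps onto $\ol OM/\fc M$. This quotient is a direct sum over the finitely many $v$ with $c_v>0$. Fix such a $v$ and an integer $j\ge0$. We will find a Wronskian $w$ with $v(w)=\sigma_v+j$ whose values at the other such valuations are as large as we please. Elements of this kind span the quotient over $F$.

In the completion $F((\pi))$ at $v$ we have $D=u\,d/d\pi$ with $u\ne0$. If $b_0,\dots,b_n$ have distinct finite values $a_0,\dots,a_n$, then
\begin{equation}\label{order}
v(\Wr(b_0,\dots,b_n))=a_0+\dots+a_n+\tbinom{n+1}2(v(u)-1).
\end{equation}
Indeed, the leading coefficient is a nonzero multiple of $\prod_{i<l}(a_l-a_i)$, and the characteristic is zero. If $b_0,\dots,b_n\in O$ have $F$-independent images in $F((\pi))$, an invertible $F$-linear substitution makes their values distinct. If the images are dependent, the Wronskian vanishes in $F((\pi))$.

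Let $s_0<s_1<\cdots$ be the finite values of $v$ on $O$. It follows that $\sigma_v$ is the right side of (\ref{order}) with $a_i=s_i$. Choose $b_0,\dots,b_{n-1}\in O$ with values $s_0,\dots,s_{n-1}$. Since $s_n\ge n\ge c_v$, the Chinese remainder theorem in $\ol O$ gives $b_n\in\fc$ with $v(b_n)=s_n+j$ and with arbitrarily large values at the other valuations in question.

By (\ref{order}), $w=\Wr(b_0,\dots,b_n)$ has $v(w)=\sigma_v+j$. It is a fixed $O$-linear combination of $b_n,Db_n,\dots,D^nb_n$, and $D$ lowers each valuation by a bounded amount. Hence $w$ has large values at the other valuations.
\end{proof}

We return to an admissible sequence $h_1,\dots,h_d$. Let $D$ be a nonzero $k$-derivation of $R$ that kills the ratios $h_i/h_1$. It exists, and is unique up to a factor in the fraction field of $R$, because that field has transcendence degree one over $F$. When $R=k[x_1,\dots,x_d]$ is a polynomial ring one can take the bordered Jacobian
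\begin{equation}\label{jacobian}
D(b)=\det\begin{pmatrix}
h_1&\cdots&h_d&0\\
\partial_1h_1&\cdots&\partial_1h_d&\partial_1b\\
\vdots&&\vdots&\vdots\\
\partial_dh_1&\cdots&\partial_dh_d&\partial_db
\end{pmatrix}.
\end{equation}
Column operations show that this is $h_1^d$ times the Jacobian determinant of $h_2/h_1,\dots,h_d/h_1,b$.

The \emph{$n$-th Wronskian ideal} is
\[
W_n=I_{n+1}\Big(\big(D^ix^\alpha\big)_{0\le i\le n,\ |\alpha|\le n}\Big)\subseteq R ,
\]
the ideal of maximal minors of a matrix with $n+1$ rows and one column for each monomial of degree at most $n$. It contains every $\Wr(b_0,\dots,b_n)$ with $b_j\in R$. Indeed, $b\mapsto(b,Db,\dots,D^nb)$ is a differential operator of order at most $n$, so its values lie in the $R$-span of its values on those monomials.

\begin{theorem}\label{formula}
Let $R$ be an affine domain of dimension $d$ over a field $k$ of characteristic zero, and let $I$ be any nonzero proper ideal. Let $h_1,\dots,h_d\in I$ be admissible and represented by polynomials of degree at most $\delta$. Put $W=W_n$ and $M=WO$. If $n\ge(\deg R)^2\delta^{2d-2}$, then
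\[
\ol I=IM:_RM .
\]
Equivalently, with colons taken in $R\otimes_kk(U_2,\dots,U_d)$,
\[
\ol I=R\cap\big((IW+\fa):W\big),\qquad\fa=(h_2-U_2h_1,\dots,h_d-U_dh_1):h_1^\infty .
\]
For every $n$, the right-hand sides are contained in $\ol I$.
\end{theorem}

\begin{proof}
The map $U_i\mapsto h_i/h_1$ identifies $R[U]/((h_i-U_ih_1)_i:h_1^\infty)$ with $R[h_2/h_1,\dots,h_d/h_1]$. Inverting the nonzero elements of $k[U]$ gives $(R\otimes_kk(U))/\fa\cong O$. So the two right-hand sides agree.

By (\ref{powers}) we have $M\neq0$, so $M\ol O$ is invertible. If $zM\subseteq IM$, then $z\in I\ol O$, and $z\in\ol I$ by Lemma~\ref{curve}. This holds for every $n$.

The curve $\Spec O$ is a component of the intersection of $\Spec(R\otimes_kk(U))$ with $d-1$ hypersurfaces of degree at most $\delta$. By B\'ezout's inequality its degree $\rho$ is at most $(\deg R)\delta^{d-1}$. Since $D$ is $F$-linear and $R$ spans $O$ over $F$, the ideal $M$ is generated by all Wronskians of $n+1$ elements of $O$. For $n$ as in the statement, Lemma~\ref{wronskian} gives $\ol OM=M$. Hence $\ol IM\subseteq I\ol OM=IM$.
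\end{proof}

\begin{remark}
No random choice is needed. In Lemma~\ref{curve}(a) one may use indeterminate coefficients, adjoin them to $k$, and contract the result to $R$. If $\dim R/I=0$, any $d$ generators of a reduction of $I$ are admissible, because $\gr_I(R)$ is then finite over $k[T_1,\dots,T_d]$.
\end{remark}

\begin{example}
A small $n$ may suffice. The ideal $I=(x^2,xy^4,y^5)\subset k[x,y]$ defeats both tests of \cite{CHV}; see Examples 2.5 and 3.13 there. Its integral closure is $(I,xy^3)$.

Take $h_1=x^2$ and $h_2=y^5$. Removing the factor $-xy^4$ from (\ref{jacobian}) leaves $D=5x\partial_x+2y\partial_y$. The six monomials of degree at most two are eigenvectors of $D$ with distinct eigenvalues. So $W_2$ is generated by the products of three distinct ones, and
\[
W_2=(x^3,xy,y^3).
\]
Now $xy^3\cdot x^3=x^2\cdot x^2y^3$, $xy^3\cdot xy=x^2\cdot y^4$ and $xy^3\cdot y^3=y^5\cdot xy$ all lie in $IW_2$. Thus $IW_2:W_2=\ol I$ already in $k[x,y]$.
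\end{example}

\begin{remark}
Lemma~\ref{wronskian} uses characteristic zero in (\ref{order}), and higher Nash blowups of curves can remain singular in characteristic $p$ \cite{Ya}. In that setting the Frobenius map supplies linear conditions for integrality \cite{SS}. Wronskians play the corresponding role here.
\end{remark}

\section{Complete intersections and unmixed ideals}

For a complete intersection, the formula of Theorem~\ref{formula} can be written with ideals of $R$ alone. This gives a Jacobian test for all unmixed ideals, where \cite[Theorem 2.4]{CHV} requires a generic complete intersection.

Let $R=k[x_1,\dots,x_d]$ be a polynomial ring over a field of characteristic zero. Let $J=(h_1,\dots,h_g)$ be a proper ideal of height $g\geq1$, with $\deg h_i\le\delta$. After a general linear change of coordinates, $k[x_{g+1},\dots,x_d]$ meets each minimal prime of $J$ in zero. Let $D$ be the bordered Jacobian (\ref{jacobian}) of $h_1,\dots,h_g$ with respect to $x_1,\dots,x_g$. Choose
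\begin{equation}\label{bounds}
n\ge\delta^{2g-2},\qquad N\ge g^2\delta^{3g}n^4,
\end{equation}
and put $W=W_n$.

\begin{theorem}\label{ci}
With this notation, $\ol J=J^{N+1}:W(J^N:W)$.
\end{theorem}

\begin{proof}
We use the notation of Section 3 for the ideal $J$. Here $\gr_J(R)=(R/J)[T_1,\dots,T_g]$, so the powers of $J$ have no embedded primes. Neither does $\ol J$, since the associated primes of $\tau\ol\G$ lie over minimal primes of $\tau\G$. Both sides of the formula are therefore contracted from $k(x_{g+1},\dots,x_d)[x_1,\dots,x_g]$. Colons commute with localization, so we may assume that $g=d$.

Now $e=\dim_kR/J\le\delta^g$, and $\gr_J(R)$ is free of rank $e$ over $P=k[T_1,\dots,T_g]$. In particular the $h_i$ are admissible. We have $JO=h_1O$ and $\Sigma^{-1}\G=O[T_1^{\pm1}]$, with $\tau=h_1/T_1$. For $j\ge1$ the $P$-module $\G/\tau^j\G$ is free of rank $ej$, with a basis in degrees $0,-1,\dots,-(j-1)$. As it is torsionfree, $h_1^jO\cap R=J^j$. The curve $\Spec O$ has degree at most $\delta^{g-1}$, so $M=WO$ is an ideal of $\ol O$ by Lemma~\ref{wronskian}.

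Let $z\in\ol J$. Then $z\in h_1\ol O$, so
\[
zW(J^N:W)\subseteq h_1M(J^N:W)\subseteq h_1^{N+1}O .
\]
Contracting to $R$ gives one inclusion.

For the other, put $s=g\delta^gn^2$, so that $N\ge es^2$. Some $Dx_j$ is nonzero, and it has degree at most $g\delta$. By (\ref{powers}) and B\'ezout's theorem,
\begin{equation}\label{values}
v(M)\le\tbinom{n+1}2\,g\delta\cdot\delta^{g-1}\le s
\end{equation}
for every normalized valuation $v$ of $\ol O$. We claim that
\begin{equation}\label{claim}
h_1^{N-s}\,(h_1^sO:_OW)\subseteq(J^N:W)O .
\end{equation}

Multiplication by the $\nu$ generators of $W$ is a graded $P$-linear map
\[
\Phi\colon\G/\tau^s\G\longrightarrow(\G/\tau^s\G)^\nu .
\]
The entries of its matrix are forms of degree at most $s-1$. By Cramer's rule, $\Sigma^{-1}\ker\Phi$ is generated by homogeneous elements of $\ker\Phi$ of degree at most $(es-1)(s-1)\le N-s$. After multiplying by powers of $T_1$, we may take them to have degree exactly $N-s$.

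Such an element is the class of $a\tau^{s-N}$ for some $a\in J^N:W$. The component of degree zero of $\Sigma^{-1}\ker\Phi$ is $(h_1^sO:_OW)/h_1^sO$, and it is therefore spanned by the corresponding elements $a/h_1^{N-s}$. Since $h_1^N\in J^N:W$, this proves (\ref{claim}).

Let $\n$ be a maximal ideal of $O$ containing $h_1$, and let $\fc$ be the conductor of $O_\n$. The ring $\ol O_\n$ is a principal ideal domain, so $M_\n=w\ol O_\n$ for some $w$. By (\ref{values}), $h_1^s/w\in\ol O_\n$. The ideal $(h_1^s/w)\fc$ of $O_\n$ multiplies $M_\n$ onto $h_1^s\fc$, so it lies in $(h_1^sO:_OW)_\n$. Together with (\ref{claim}) this gives
\[
h_1^N\fc\subseteq W(J^N:W)O_\n .
\]

Suppose now that $zW(J^N:W)\subseteq J^{N+1}$. Then $(z/h_1)\fc\subseteq O_\n$. The left side is an $\ol O_\n$-module, so it lies in $\fc$, and hence $z/h_1\in\ol O_\n$. At maximal ideals not containing $h_1$ the same conclusion is obvious. Thus $z\in h_1\ol O\cap R$, which is $\ol J$ by Lemma~\ref{curve}.
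\end{proof}

\begin{corollary}\label{unmixed}
Let $I$ be an unmixed ideal of height $g\ge1$ in a polynomial ring $R$ over a field $k$ of characteristic zero, generated in degrees at most $\delta$. Let $J$ be generated by $g$ general $k$-linear combinations of these generators, and let $W$ and $N$ be as in $(\ref{bounds})$. Then $I$ is integrally closed if and only if
\[
J^{N+1}:W(J^N:W)\subseteq I .
\]
If $\dim R/I=0$, then $\ol I=I+\big(J^{N+1}:W(J^N:W)\big)$.
\end{corollary}

\begin{proof}
As the combinations are general, $J$ has height $g$, and $J_\p$ is a reduction of $I_\p$ for every minimal prime $\p$ of $I$. By Theorem~\ref{ci} the colon is $\ol J$.

If $I=\ol I$, then $\ol J\subseteq I$. Conversely, if $\ol J\subseteq I$, then $\ol I_\p=\ol J_\p\subseteq I_\p$ at every associated prime $\p$ of $I$, so $I=\ol I$. When $\dim R/I=0$, the ideals $\ol I$ and $I+\ol J$ agree at every maximal ideal.
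\end{proof}

\end{document}
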